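# All Decouplings of Harmonically Coupled Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $M$ clusters of particles with pair potentials inside the clusters and harmonic forces between them. The known decoupling condition for this model refers to one prescribed change of coordinates. We find all decouplings. For generic in-group potentials, a unitary transformation that turns the Hamiltonian into a sum of non-interacting subsystems can only regroup the blocks of one explicit linear decomposition and subdivide its oscillators. This holds for arbitrary masses and couplings, in any dimension, for central potentials, and also for clusters of identical bosons. As an illustration, we list all cases for two clusters and find when an impurity in a bath admits no decoupling at all.

## I. Introduction

Few many-body problems can be solved as they stand, but some fall apart into smaller ones. The standard example is the center of mass in a harmonic trap, which oscillates freely whatever the forces between the particles [1]. Harmonic couplings allow more than this. Systems built from pairs were separated in refs. [2,3]. Volosniev *et al.* [4] treated $M$ clusters of any size, with arbitrary in-group potentials and springs $d^{(\alpha\beta)}_{ik}$ between the clusters. They found that the relative motion of every cluster separates from all other motion if and only if

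$$d^{(\alpha\beta)}_{ik}=m^{(\alpha)}_i m^{(\beta)}_k d^{(\alpha\beta)}_0 . \tag{1}$$

The necessity of eq. (1) concerns one choice of variables, the center-of-mass and relative coordinates. Other linear variables can be handled by the theory of dark modes [5]. However, a subsystem need not be described by linear variables. A trapped scale-invariant gas has an exactly decoupled breathing mode [6], and some rapidly decaying potentials leave the spectrum of an oscillator unchanged [7].

Wu and Pang [8] recently gave operator conditions for the decoupling of modes defined by an arbitrary unitary transformation. They note that these conditions are difficult to solve without an ansatz. Related work characterizes harmonic traps through the center of mass [9], factorizes the spectra of the oscillator and the box [10], and asks how the spectrum of a finite system constrains its subsystems [11]. Generic non-resonance theorems [12] would exclude decoupling, but they vary the potential as a function of all coordinates and so do not apply to pair forces.

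In this letter we classify the decouplings of the cluster model under **all unitary transformations**, for generic in-group potentials. The transformation may be nonlinear, nonlocal, and dependent on the potentials. We show that the Hamiltonian has an essentially unique factorization, which is computed from the masses and springs by linear algebra. To our knowledge, no classification beyond linear transformations has been given for this model.

## II. Model

We work in $D$ dimensions with $\hbar=1$. Cluster $\alpha$ has $N_\alpha$ particles. A *bond* $e$ is a pair of particles in the same cluster, and $\boldsymbol\xi_e$ is their relative vector. The Hamiltonian of ref. [4] is

$$H=H_0+\sum_e V_e(\boldsymbol\xi_e), \tag{2}$$

$$H_0=\sum_{\alpha,i}\left[\frac{(\mathbf p^{(\alpha)}_i)^2}{2m^{(\alpha)}_i}+\frac{m^{(\alpha)}_i(\omega^{(\alpha)}\mathbf r^{(\alpha)}_i)^2}{2}\right]+\frac12\sum_{\alpha>\beta}\sum_{i,k}d^{(\alpha\beta)}_{ik}\left(\mathbf r^{(\alpha)}_i-\mathbf r^{(\beta)}_k-\mathbf r_0^{(\alpha\beta)}\right)^2 . \tag{3}$$

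We assume no relation between masses and springs, and we set $d^{(\beta\alpha)}_{ki}=d^{(\alpha\beta)}_{ik}$. The mass-weighted positions $\sqrt m\,\mathbf r$ form a vector $x$ in a Euclidean space $X$. Up to a constant,

$$H_0=\tfrac12p^2+\tfrac12x\cdot Kx+f\cdot x,\qquad \boldsymbol\xi_e=L_ex , \tag{4}$$

with linear maps $L_e$. We assume that the system is confined, $K>0$. Theorem 1 below uses only the form (4), so it also covers anisotropic traps and springs and particle-dependent frequencies.

The potentials $V=(V_e)$ range over a separable real Banach space $\mathcal V$ with two properties.

* For each $\epsilon>0$ there is $C_\epsilon$ such that $|\langle\psi,V_e\psi\rangle|\le\|V\|\,(\epsilon\|\nabla\psi\|^2+C_\epsilon\|\psi\|^2)$.
* $\mathcal V$ contains all tuples of smooth, compactly supported central functions.

One example is the space of continuous central potentials that vanish at infinity. One may add multiples of the Coulomb potential ($D=2,3$) or of the delta function ($D=1$), or allow non-central potentials.

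We call $V$ generic if each of its degeneracies and each equality between its level spacings survives small changes of $V$. To be precise, let $J$ be an interval with rational endpoints. Let $\bar E_J$ and $\sigma_J$ be the mean and variance of the eigenvalues in $J$. They are defined on the open set of $V$ for which $J$ contains an eigenvalue and its endpoints are not eigenvalues. They are analytic there, since they are given by contour integrals of the resolvent. Then $V$ is **generic** if each of the functions

$$\sigma_J,\qquad \bar E_{J_1}+\bar E_{J_2}-\bar E_{J_3}-\bar E_{J_4} \tag{5}$$

that vanishes at $V$ also vanishes in a neighborhood of $V$. There are countably many such functions, and their domains have countably many components. The non-generic potentials therefore lie in countably many zero sets of nonzero analytic functions. In particular they form a meagre set, and the generic potentials are dense.

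### A. Decoupling

We write $A\boxplus B=A\otimes1+1\otimes B$, and we use $\cong$ for unitary equivalence up to an additive constant. A *decoupling* is any relation $H\cong A_1\boxplus\dots\boxplus A_r$. The self-adjoint *factors* $A_j$ may act on spaces of any nonzero dimension.

One decoupling is always available. Let $S_e$ be the range of $L_e^T$. Then $S_\alpha=\sum_{e\in\alpha}S_e$ is the space of relative displacements of cluster $\alpha$. The orthogonal complement of all the $S_\alpha$ is the center-of-mass space $X_{cm}$, of dimension $MD$. Define

$$Y_\alpha=S_\alpha+KS_\alpha+K^2S_\alpha+\dots , \tag{6}$$

where $\dim X$ terms suffice. Link two clusters if their spaces $Y_\alpha$ are not orthogonal. The connected groups of clusters with $N_\alpha\ge2$ are the *blocks*, $s=1,\dots,\kappa$.

Let $X_s$ be the sum of the $Y_\alpha$ in block $s$, and let $X_0$ be the orthogonal complement of all the $X_s$. Thus $X_0$ is spanned by the normal modes of $H_0$ in which every cluster moves rigidly. These spaces are orthogonal and invariant under $K$, and each $\boldsymbol\xi_e$ depends only on the coordinates of its own block. Hence, for every $V$,

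$$H\cong H_{osc}\boxplus H_1\boxplus\dots\boxplus H_\kappa , \tag{7}$$

where $H_{osc}$ consists of $\dim X_0$ oscillators. This step is the familiar Kalman decomposition [5]. Our result is its converse.

**Theorem 1.** *Let $V$ be generic, and let $H\cong A_1\boxplus\dots\boxplus A_r$ be any decoupling. Then there are a partition of the blocks into possibly empty sets $I_1,\dots,I_r$ and a decoupling $H_{osc}\cong A_1^0\boxplus\dots\boxplus A_r^0$ such that*

$$A_j\cong A_j^0\boxplus\mathop{\boxplus}_{s\in I_j}H_s\qquad\text{for every } j. \tag{8}$$

So no block is ever divided between factors. Subdivisions of $H_{osc}$ must be allowed: even a single oscillator splits in two if its occupation number is written as $n'+Qn''$ with $0\le n'<Q$.

Theorem 1 concerns distinguishable particles, whose potentials vary independently. For identical bosons the masses and springs do not depend on $i$ and $k$, and each cluster has one common potential. Equation (1) then holds, and the blocks are the relative Hamiltonians of ref. [4].

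**Theorem 2.** *Let each cluster in eqs. (2) and (3) consist of identical bosons. Let $\mathcal V$ consist of tuples with one even potential per cluster, and define genericity by the bosonic spectrum. Then the conclusion of Theorem 1 holds in the bosonic Hilbert space.*

Both theorems are proved in the appendix. The idea is that, for generic $V$, additive energies force additive pair distributions. A factor that can stretch a bond without limit removes all probability from short distances. Since probabilities cannot be negative, no other factor can then affect that bond.

Some restriction on $V$ is unavoidable. For $V=0$ all normal modes decouple, and the potentials of ref. [7] give less obvious exceptions.

### B. Spectrum

Theorem 1 turns questions about hidden subsystems into conditions on the springs.

**Corollary.** *Let $V$ be generic.*

*(a) The largest number of harmonic oscillators that any unitary transformation can split off from $H$ is $\dim X_0$.*

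*(b) For the model (3), this number equals $MD$ if and only if, for all $\alpha\ne\beta$,*

$$\frac1{m_i^{(\alpha)}}\sum_k d^{(\alpha\beta)}_{ik}\quad\text{is independent of } i. \tag{9}$$

*(c) Let all $N_\alpha\ge2$. The model (3) decouples into $MD$ oscillators and $M$ further infinite-dimensional factors if and only if eq. (1) holds.*

Part (c) extends the necessity result of ref. [4] from one transformation to all of them. Condition (9) is weaker than eq. (1). It imposes $N_\alpha+N_\beta-2$ constraints on each pair of clusters, rather than $N_\alpha N_\beta-1$. For two-particle clusters it is the first condition of ref. [3].

*Proof.* Put $z(A)=\mathrm{tr}\,e^{-\tau(A-\min A)}\ge1$. Suppose that a system $O$ of $l$ oscillators splits off. Divide each occupation number as $n'+Qn''$, so that $O\cong O'\boxplus O''$ with $O'$ finite-dimensional. The factor $O'$ cannot contain a block, so Theorem 1 gives $z(O')\le z(H_{osc})$. Letting $Q\to\infty$ and then $\tau\to0$, we obtain $l\le\dim X_0$. Equation (7) attains this bound, which proves (a).

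The equality $\dim X_0=MD$ means that $X_{cm}$ is invariant under $K$. In other words, a rigid shift of any cluster must accelerate all particles of each cluster equally. This is eq. (9), which proves (b).

In (c), sufficiency is the result of ref. [4]. For necessity, (a) gives $X_0=X_{cm}$. Suppose that one of the $M$ further factors, $A$, contains no block for infinitely many $Q$. Then $z(O')z(A)\le z(H_{osc})$ for these $Q$, and hence $z(A)\le z(H_{osc})/z(O)$. The right-hand side is bounded as $\tau\to0$, which is impossible for infinite-dimensional $A$.

There are therefore $M$ blocks. Each $Y_\alpha$ is orthogonal to $X_{cm}$ and to all other $S_\beta$, so $Y_\alpha=S_\alpha$. Invariance of $S_\alpha$ under $K$ requires $\sum_i d^{(\alpha\beta)}_{ik}\mathbf s_i=0$ whenever $\sum_i m_i^{(\alpha)}\mathbf s_i=0$. Thus $d^{(\alpha\beta)}_{ik}/m_i^{(\alpha)}$ is independent of $i$. The same statement for cluster $\beta$ gives eq. (1). ∎

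## III. Impurity in a Bath

We now work out the classification for two clusters, and then shrink one of them to a single impurity.

*Hamiltonian.* Let the clusters have masses $m_i$ and $m'_k$, with totals $M_1$ and $M_2$. Any set of springs can be written uniquely as

$$d_{ik}=m_im'_k\,(d_0+g_i+h_k+c_{ik}), \tag{10}$$

where the mass-weighted averages of $g$, of $h$, and of $c$ over either index vanish. Let $\mathbf R$ be the difference of the two centers of mass. Let $\mathbf s_i$ and $\mathbf s'_k$ be the positions relative to these centers. The terms that connect $X_{cm}$, $S_1$ and $S_2$ are

$$M_2\,\mathbf R\cdot\sum_i m_ig_i\mathbf s_i-M_1\,\mathbf R\cdot\sum_k m'_kh_k\mathbf s'_k-\sum_{i,k}m_im'_kc_{ik}\,\mathbf s_i\cdot\mathbf s'_k . \tag{11}$$

*Decoupling.* Let $N_1,N_2\ge2$. If $c\ne0$, the clusters are linked directly. If $c=0$ but both $g$ and $h$ are nonzero, then $Y_1$ and $Y_2$ both contain the directions of $\mathbf R$, so the clusters are again linked. In the remaining cases $S_1$ or $S_2$ is invariant under $K$, and there are two blocks.

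If $g=h=0$, then $X_0=X_{cm}$. Otherwise a rigid normal mode must leave $\mathbf R$ fixed. It is then a uniform translation, which is a normal mode exactly when $\omega^{(1)}=\omega^{(2)}$. We obtain the following list.

| Springs | Blocks | Oscillators, $\omega^{(1)}=\omega^{(2)}$ | Oscillators, $\omega^{(1)}\ne\omega^{(2)}$ |
|---|---|---|---|
| $g=h=c=0$ | 2 | $2D$ | $2D$ |
| $g=h=0$, $c\neq0$ | 1 | $2D$ | $2D$ |
| $c=0$, exactly one of $g,h$ nonzero | 2 | $D$ | 0 |
| all other cases | 1 | $D$ | 0 |

The first row is eq. (1). By Theorem 1, no transformation improves on any row for generic $V$.

*Applications.* For an impurity, $N_1=1$, we have $g=c=0$ and a single block. Suppose that its springs are not proportional to the masses of the bath particles. If the two trap frequencies are equal, the total center of mass is all that can be separated. If they differ, $H$ has no decoupling into two nontrivial factors.

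For a harmonically trapped bath of identical bosons, both centers of mass separate [4]. Theorem 2 shows that this is generically the end of the reduction. In particular, the bath has no exactly decoupled breathing mode.

## IV. Summary and Outlook

We have determined all ways to write harmonically coupled clusters with generic in-group forces as non-interacting subsystems. They are exhausted by the linear decomposition (7), by regroupings of its blocks, and by subdivisions of its oscillators.

The result has three limits. First, it does not decide whether a particular potential, such as the pure Coulomb potential, is generic. Second, it does not extend unchanged to fermions. For two spinless fermions with a central force in $D=2$, every relative level has even multiplicity, so a two-dimensional factor always splits off. Third, the proof needs a harmonic background. A classification for fixed anharmonic forces between the clusters remains open.

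## Appendix

Continuation to an explicit operator is a standard tool for generic spectral properties [12], and time averaging of a perturbation goes back to ref. [13]. From perturbation theory we use the following result [14, Theorem VII.3.9 and Remark VII.4.22]. A self-adjoint holomorphic family of type (B) with compact resolvent, defined near a real interval, has an orthonormal eigenbasis whose vectors and eigenvalues are analytic on the whole interval.

All Hamiltonians below have the form domain of $H_0$, which embeds compactly in $L^2(X)$. Since $H\ge\frac12H_0-C$, the operator $e^{-\tau H}$ is trace class. In a decoupling, the same is then true of every $e^{-\tau A_j}$.

The eigenvalues of $H$ can thus be labeled by $\mathbf a=(a_1,\dots,a_r)$, where $a_j$ labels an eigenbasis of $A_j$. We call a function of $\mathbf a$ *additive* if it has the form $\sum_jF_j(a_j)$. Equivalently,

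$$F(\mathbf a)+F(\mathbf a')=F(\mathbf b)+F(\mathbf b') \tag{A.1}$$

whenever $\mathbf b,\mathbf b'$ arise from $\mathbf a,\mathbf a'$ by exchanging one component. The eigenvalues of $H$ are additive.

### 1. A harmonic reference system

For $\lambda_e>0$, let $H^\lambda=H_0+\frac12\sum_e\lambda_e|\boldsymbol\xi_e|^2$. Its Hessian $K^\lambda=K+\sum_e\lambda_eL_e^TL_e$ preserves $X_0$ and every $X_s$.

Fix $\lambda$ so that no degeneracy of $H^\lambda$ is lifted by small changes of $\lambda$. This is possible by the argument after eq. (5), applied to $\sigma_J$ as a function of $\lambda$. First-order perturbation theory then shows that each $|\boldsymbol\xi_e|^2$, compressed to any level, is a multiple of the identity.

Choose orthonormal normal modes $v_\nu$, each lying in $X_0$ or in one $X_s$. Let $\Omega_\nu$ be their frequencies and $\hat n_\nu$ their occupation numbers. Define

$$T_e=\sum_\nu w_{e\nu}\hat n_\nu,\qquad w_{e\nu}=|L_ev_\nu|^2/\Omega_\nu .$$

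In a Fock state,

$$\langle|\boldsymbol\xi_e|^2\rangle=\langle|\boldsymbol\xi_e|^2\rangle_{\rm ground}+T_e . \tag{A.2}$$

By the choice of $\lambda$, $T_e$ is constant on each level. Hence every eigenvector of $H^\lambda$ is an eigenvector of $T_e$ and obeys eq. (A.2).

Applied to one-quantum states, this shows that $|L_ev|$ is constant on the unit sphere of each eigenspace of $K^\lambda$. So $L_e$ is either zero or injective on that eigenspace. Let $U_e$ be the span of the modes with $w_{e\nu}>0$.

**Lemma 1.** *Let $W$ be real, smooth and compactly supported. Then*

$$\bar W_e=\int_0^1e^{i\theta H^\lambda}W(\boldsymbol\xi_e)e^{-i\theta H^\lambda}\,d\theta$$

*acts only on $L^2(U_e)$ and is compact there. Consequently, $\langle W(\boldsymbol\xi_e)\rangle\to0$ along any sequence of normalized eigenvectors of $H^\lambda$ with $T_e\to\infty$.*

*Proof.* Measure the mode coordinates $q_\nu$ from equilibrium. The Heisenberg operator is

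$$\boldsymbol\xi_e(\theta)=\boldsymbol\xi_e^*+\sum_\nu L_ev_\nu\left(q_\nu\cos\Omega_\nu\theta+p_\nu\frac{\sin\Omega_\nu\theta}{\Omega_\nu}\right).$$

The components of $\boldsymbol\xi_e(\theta)-\boldsymbol\xi_e^*$, for $0\le\theta\le1$, span all linear forms on the phase space of $U_e$. Indeed, if they all vanish at a point, then each frequency contributes zero separately, and injectivity of $L_e$ makes the point zero. Thus finitely many times $\theta_1,\dots,\theta_l$ suffice to span. By analyticity of the relevant minors, almost every choice of $l$ times does so.

For such times, insert the Fourier representation of $W$ into $W(\boldsymbol\xi_e(\theta_1))\cdots W(\boldsymbol\xi_e(\theta_l))$. A surjective linear map sends integrable densities to integrable densities. The product is therefore an integral of phase-space displacement operators against an $L^1$ density. Such an operator is compact, because it is a norm limit of operators with $L^1\cap L^2$ densities, which are Hilbert–Schmidt.

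Integrating these uniformly bounded compact operators over the times shows that $\bar W_e^{\,l}$ is compact. Since $\bar W_e$ is self-adjoint, it is compact too.

Finally, $W(\boldsymbol\xi_e)$ and $\bar W_e$ have the same expectation in an eigenvector. The projections $\chi(T_e\ge u)$ tend strongly to zero on $L^2(U_e)$ as $u\to\infty$. Hence $\|\bar W_e\,\chi(T_e\ge u)\|\to0$. ∎

### 2. Transport of additivity

Connect $H$ to $H^\lambda$ by

$$H(t)=H_0+\sum_e\left[(1-t)V_e(\boldsymbol\xi_e)+\tfrac t2\lambda_e|\boldsymbol\xi_e|^2\right],\qquad0\le t\le1 .$$

Each $H(t)$ decomposes as in eq. (7), with the same subspaces. Choose an analytic eigenbasis for each block, and take products with a fixed eigenbasis of $H_{osc}$. Using the given decoupling, label this product basis as $\psi_{\mathbf a}(t)$ so that the energies $E_{\mathbf a}(0)$ are those of $A_1\boxplus\dots\boxplus A_r$.

**Lemma 2.** *Let $V$ be generic, and let $W$ be smooth, central and compactly supported. For every bond $e$ and every $t\in[0,1]$, both $E_{\mathbf a}(t)$ and $\langle\psi_{\mathbf a}(t),W(\boldsymbol\xi_e)\psi_{\mathbf a}(t)\rangle$ are additive.*

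*Proof.* Fix four labels as in eq. (A.1). Choose rational intervals $J_1,\dots,J_4$ that isolate the corresponding, possibly degenerate, eigenvalues of $H$. The four variances and the combination of means in eq. (5) vanish at $V$. By genericity they vanish near $V$.

Take smooth, central, compactly supported functions with $0\le\phi_R\uparrow|\boldsymbol\xi|^2$. Let $H^R(t,\eta)$ be $H(t)+\eta W(\boldsymbol\xi_e)$ with every added term $|\boldsymbol\xi_{e'}|^2$ replaced by $\phi_R(\boldsymbol\xi_{e'})$. Its potentials lie in $\mathcal V$. As quadratic forms,

$$\pm\left(H^R(t,\eta)-H\right)\le C(|t|+|\eta|)(H+C),$$

with $C$ independent of $R$. By the min–max principle there is $\delta>0$, independent of $R$, such that the spectrum stays a fixed distance from the endpoints of the $J_i$ for $|t|,|\eta|<\delta$. Our five functions are analytic on this square and vanish near its center. They therefore vanish on all of it.

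For $t\ge0$, the forms $H^R(t,\eta)$ increase to $H(t)+\eta W$ as $R\to\infty$. Their common domain is compactly embedded, so the eigenvalues converge. Thus, for $0\le t<\delta$ and $|\eta|<\delta$, the operator $H(t)+\eta W$ has a single eigenvalue in each $J_i$, and these four eigenvalues obey eq. (A.1).

At $\eta=0$ they are the four branches $E_{\mathbf a}(t)$, by continuity. They do not split, so their $\eta$-derivatives equal the expectation of $W$ in any corresponding eigenvector. Both identities therefore hold for $0\le t<\delta$. By analyticity they hold on $[0,1]$. ∎

### 3. Each bond belongs to one factor

Set $t=1$, and rename the labels so that $(0,\dots,0)$ is the ground state of $H^\lambda$. By Lemma 2, the probability distribution $\rho_{\mathbf a}$ of $|\boldsymbol\xi_e|$ is additive. So is its second moment. By eq. (A.2), the eigenvalue $T_e(\mathbf a)$ is then additive as well.

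Since $T_e$ is unbounded, at least one of its summands is unbounded, say the $j$th. Write $\mathbf a=(a,b)$, where $a=a_j$ and $b$ collects the other labels. For $W\ge0$, additivity gives

$$0\le\langle W\rangle_{ab}=\langle W\rangle_{a0}+\langle W\rangle_{0b}-\langle W\rangle_{00}. \tag{A.3}$$

Let $a$ run through a sequence with $T_e(a,0)\to\infty$. Lemma 1 gives $\langle W\rangle_{a0}\to0$, so $\rho_{0b}\ge\rho_{00}$ as measures. Both have total mass one, so they are equal. Equation (A.2) now gives $T_e(0,b)=0$ for all $b$.

Thus $T_e(\mathbf a)$ depends only on $a_j$. We say that $e$ *belongs to* factor $j$.

### 4. Each block belongs to one factor

By Lemma 2, the normalized weights $e^{-E_{\mathbf a}(1)}$ form a product measure on the labels. If $e$ and $e'$ belong to different factors, then $T_e$ and $T_{e'}$ are independent under this measure. Their covariance is a thermal trace, which we may also evaluate in the Fock basis:

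$$0=\mathrm{Cov}(T_e,T_{e'})=\sum_\nu w_{e\nu}w_{e'\nu}\,\mathrm{Var}(\hat n_\nu).$$

All terms are nonnegative and all variances are positive. Hence $U_e\perp U_{e'}$.

Let $U^{(j)}$ be the sum of the $U_e$ over the bonds of factor $j$. These spaces are mutually orthogonal and invariant under $K^\lambda$. Since $S_e\subset U_e$, each $L_e^TL_e$ either maps into $U^{(j)}$ or annihilates it. Therefore $U^{(j)}$ is also invariant under $K$.

Two bonds that share a particle have non-orthogonal spaces $S_e$. So all bonds of a cluster $\alpha$ belong to one factor $j$, and $Y_\alpha\subset U^{(j)}$. Linked clusters must then belong to the same factor. This defines the partition $I_1,\dots,I_r$ and gives $\bigoplus_{s\in I_j}X_s\subset U^{(j)}$. The reverse inclusion holds because $L_e$ annihilates every mode outside its own block.

Let $T^{(j)}$ be the sum of the $T_e$ over the bonds of factor $j$. We have shown that $T^{(j)}$ depends only on $a_j$. It vanishes exactly when all blocks in $I_j$ are in their ground states at $t=1$.

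### 5. End of the proof of Theorem 1

Let $A_j^0$ be the restriction of $A_j$ to the labels with $T^{(j)}=0$. Let $\varepsilon_s$ be the energy at $t=0$ of the branch of block $s$ that ends in its ground state at $t=1$. Write $Z(A)=\mathrm{tr}\,e^{-\tau A}$.

Sum $e^{-\tau E_{\mathbf a}(0)}$ over the labels for which all $T^{(i)}$ vanish. Then repeat the sum, dropping the restriction for $i=j$. Each sum can be evaluated by factors or by blocks, which gives

$$\prod_iZ(A_i^0)=Z(H_{osc})\prod_se^{-\tau\varepsilon_s},$$

$$Z(A_j)\prod_{i\ne j}Z(A_i^0)=Z(H_{osc})\prod_{s\in I_j}Z(H_s)\prod_{s\notin I_j}e^{-\tau\varepsilon_s}.$$

A partition function determines the spectrum with multiplicities. The first identity is therefore the required decoupling of $H_{osc}$. The ratio of the two identities is eq. (8). ∎

### 6. Proof of Theorem 2

Take $\lambda=0$. Each $S_\alpha$ is now a block, and all its modes have the same frequency. Fix a cluster $\alpha$ with $N=N_\alpha\ge2$. The proof of Lemma 2 applies to $\mathcal W=\sum_{e\in\alpha}W(\boldsymbol\xi_e)$.

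At $t=1$, each product basis vector has a definite number $n_\alpha$ of quanta in $S_\alpha$. The expectation of $\sum_{e\in\alpha}|\boldsymbol\xi_e|^2$ is a strictly increasing affine function of $n_\alpha$, so $n_\alpha$ is additive. It suffices to show that $n_\alpha$ depends on only one factor, since part 5 then applies unchanged.

*Counting states.* Write $\mathbf a=(a,b)$, where $a$ labels a factor on which $n_\alpha$ depends. As before, $(0,0)$ is the ground state at $t=1$. Let $H'$ be the part of $H(1)$ that does not act on $S_\alpha$, with its ground energy subtracted, and put $G=\exp(-\tau\hat n_\alpha-H')$.

By additivity, the eigenvalues of $G$ factor as $\gamma_{ab}=\gamma_{a0}\gamma_{0b}$. Put $Z_A=\sum_a\gamma_{a0}$, and let $\langle\cdot\rangle_A$ be the average over the states $(a,0)$ with weights $\gamma_{a0}/Z_A$. Define $Z_B$ and $\langle\cdot\rangle_B$ in the same way.

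The bosonic trace of $e^{-\tau\hat n_\alpha}$ is

$$\frac1{N!}\sum_\pi\det\left(1-e^{-\tau}\pi|_{S_\alpha}\right)^{-1},$$

where $\pi$ runs over the permutations. All terms are positive, and the identity gives the largest. Hence $Z_AZ_B$ is bounded above and below by positive multiples of $\tau^{-D(N-1)}$ for small $\tau$.

Take a sequence $\tau\to0$ along which all $\tau^{Dk}Z_A$ and $\tau^{Dk}Z_B$, $k=0,\dots,N-1$, converge in $[0,\infty]$. Let $k_A$ and $k_B$ be the smallest values of $k$ with finite limits. Then

$$k_A+k_B\ge N-1 . \tag{A.4}$$

*Counting short bonds.* For a set $F$ of bonds in the cluster, put $S_F=\sum_{e\in F}S_e$. Its dimension is $D\,\mathrm{rk}F$, where $\mathrm{rk}F$ is $N$ minus the number of components of the graph $F$.

The proof of Lemma 1 shows that $\bar W_e$ is compact on $L^2(S_e)$. It is therefore a norm limit of displacement integrals with $L^1$ densities. Multiplying these integrals as in Lemma 1 shows that $\bar W_{e_1}\cdots\bar W_{e_l}$ is compact on $L^2(S_F)$, where $F=\{e_1,\dots,e_l\}$.

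Suppose that $\mathrm{rk}F\ge N-k_A$, and let $\Pi$ project onto a bounded number of quanta in $S_F$. Taking the trace over the unsymmetrized space gives

$$Z_A\langle\Pi\rangle_A\le\mathrm{tr}(G\Pi)\le C\tau^{-D(k_A-1)} .$$

Thus $\langle\Pi\rangle_A\to0$, and the same follows for every operator that is compact on $L^2(S_F)$. Any graph of smaller rank has at most $q_A=\binom{N-k_A}2$ edges.

Now let $0\le W\le1$, and expand $(\sum_e\bar W_e)^l$. At most $2^{\binom N2}q_A^l$ terms have a graph of smaller rank, and each has norm at most one. Jensen's inequality, followed by $l\to\infty$, gives

$$\limsup\,\langle\mathcal W\rangle_A\le q_A . \tag{A.5}$$

The same bound holds for $B$, with $q_B=\binom{N-k_B}2$.

*Conclusion.* Average eq. (A.3) for $\mathcal W$ over both $a$ and $b$, use eq. (A.5), and let $W\uparrow1$. This gives $q_A+q_B\ge\binom N2$.

Suppose that $k_A,k_B\ge1$. For $N=2$ we then have $q_A+q_B=0$. For $N\ge3$, eq. (A.4) and convexity give $q_A+q_B\le\binom{N-1}2+1$. Both are smaller than $\binom N2$, a contradiction. Hence one of $k_A,k_B$ is zero, and the other is $N-1$.

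If $k_A=N-1$, then $q_A=0$. Averaging eq. (A.3) over $a$ alone gives $\langle\mathcal W\rangle_{0b}\ge\langle\mathcal W\rangle_{00}$ for all admissible $W\ge0$. The two pair distributions have the same total mass, so they coincide. Thus $n_\alpha(0,b)=0$ for all $b$.

If $k_B=N-1$, the same argument gives $n_\alpha(a,0)=0$ for all $a$, contrary to our choice of factor. So $n_\alpha$ depends only on $a$. ∎
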